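\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1}: {\it #2}\medskip\par}
\newcommand{\head}[1]{\begin{center}{\bf #1}\end{center}}

\begin{document}
\allowdisplaybreaks
\title{Positivity of the temperature for general weak solutions of the Navier-Stokes-Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

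\begin{abstract}
We bound the temperature away from zero for weak solutions of the compressible Navier-Stokes-Fourier system, uniformly in space and for all later times. Radiation and the third law of thermodynamics are allowed, and the local entropy inequality assumed by Baer and Vasseur is derived from the weak formulation. If the specific heat is $O(Z^{-\delta})$, where $Z=\rho\theta^{-3/2}$, the density need only lie in $L^\infty_tL^\omega_x$ for some $\omega>3(1-\delta)$. For $\delta>4/9$, and in particular for the Fermi gas, the bound therefore holds for every finite energy weak solution. The exponent $3(1-\delta)$ cannot be improved without using the momentum equation. For $\delta<1/9$ and rapidly growing conductivity, the minimum principle is false for the full system.
\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\R^3$ is a smooth bounded domain with outer normal $\nu$, and $0<T\le\infty$. We study the Navier-Stokes-Fourier system
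\begin{equation}\label{nsf}
\left\{\begin{aligned}
\partial_t\rho+\dv(\rho u)&=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p&=\dv\mathbb S,\\
\partial_t(\rho s)+\dv(\rho su)-\dv\Big(\frac{\kappa\nabla\theta}{\theta}\Big)&\ge\sigma_0:=\frac{\mathbb S:\nabla u}{\theta}+\frac{\kappa|\nabla\theta|^2}{\theta^2}
\end{aligned}\right.
\end{equation}
on $(0,T)\times\Omega$, with initial data $\rho_0$, $(\rho u)_0$, $\theta_0$ and boundary conditions $u=0$, $\nabla\theta\cdot\nu=0$. A prescribed boundary temperature is treated in Appendix \ref{app:dir}.

The unknowns are the density $\rho$, the velocity $u$ and the absolute temperature $\theta$. The viscous stress $\mathbb S$ has shear viscosity $\mu$ and bulk viscosity $\eta$, and $\kappa$ is the heat conductivity. The pressure and entropy are those of a monatomic gas with radiation constant $a\ge0$:
\begin{equation}\label{eos}
p=\theta^{5/2}P(Z)+\frac a3\theta^4,\qquad s=S(Z)+\frac{4a\theta^3}{3\rho},\qquad Z=\frac{\rho}{\theta^{3/2}}.
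\end{equation}
Our results are governed by the specific heat $c_v(Z)=-\frac32ZS'(Z)$. We assume that
\begin{equation}\label{cv}
0<c_v(Z)\le\overline c\,(1+Z)^{-\delta}\qquad\text{for some }\delta\in[0,\tfrac12].
\end{equation}
The classical ideal gas has $\delta=0$. The ideal Fermi gas has $c_v\simeq(1+Z)^{-2/3}$ and satisfies \eqref{cv} with $\delta=\frac12$. The third law of thermodynamics says that $S$ is bounded below, which is the case whenever $\delta>0$. The remaining constitutive assumptions are listed in Section \ref{sec:const}.

Mellet and Vasseur \cite{MV} introduced De Giorgi's method \cite{DG} to bound $\theta$ from below when $p$ is affine in $\theta$; see also \cite{WZ}. Baer and Vasseur \cite{BV} treated \eqref{eos} with $a=0$ and $c_v$ between two positive constants. They assumed that $\rho\in L^\infty(0,T;L^\omega)$ with $\omega>3$, that
\begin{equation}\label{eta}
\eta(\theta)\ge\underline\eta\,\theta\quad\text{for }\theta\le\theta_*,\qquad\text{where }\underline\eta>0,\ \theta_*\in(0,1],
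\end{equation}
and that the solution obeys a local entropy inequality, \eqref{lei} below, which they verified for smooth solutions. No existence theorem is known in that class.

Feireisl \cite{F} later included radiation. For a prescribed boundary temperature he constructed \emph{one} weak solution with a positive lower bound, which decays in time. He assumed \eqref{eta}, $\inf\theta_0>0$, convexity of $P$, and $c_v\le C/Z$; the last condition excludes the ideal Fermi gas. His conductivity behaves like $\theta^{1/2}$ near zero, whereas ours is nondegenerate, as in \cite{BV,CF,FN}. In the recent regularity theory of \cite{CMPY}, both a lower bound for $\theta$ and a renormalized temperature inequality are taken as hypotheses.

Our aim is to obtain the lower bound from the weak formulation alone. We do not use the momentum equation, so we work with \emph{admissible triples}. These are defined below, and they include the weak solutions of \eqref{nsf}.

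\begin{theorem}\label{thm:main}
Assume the relations of Section \ref{sec:const} and \eqref{eta}. Let $(\rho,u,\theta)$ be an admissible triple with
\[
\rho\in L^\infty(0,T;L^\omega(\Omega))\quad\text{for some }\omega>3(1-\delta).
\]
If $a>0$ and $S$ is unbounded below, assume also either $\theta\in L^\infty(0,T;L^{9/2}(\Omega))$ or \eqref{lei}. Then
\begin{equation}\label{bound}
\theta(t,x)\ge\exp\big(-C(1+t^{-2/3})\big)\qquad\text{for a.e. }(t,x)\in(0,T)\times\Omega.
\end{equation}
The constant $C$ depends only on $\Omega$, $\omega$, the constitutive functions, the initial mass and total entropy, $\|\rho\|_{L^\infty L^\omega}$, and the supremum in time of the total internal energy. It does not depend on $T$.

If $\essinf\theta_0>0$, then $\theta\ge c>0$ a.e., where $c$ depends on the same quantities and on $\essinf\theta_0$.
\end{theorem}

In the existence theory of Feireisl and Novotn\'y \cite{FN}, the energy controls $\rho$ in $L^\infty L^{5/3}$. Since $\frac53>3(1-\delta)$ exactly when $\delta>\frac49$, we obtain a statement with no hypothesis on the solution.

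\begin{corollary}\label{cor}
Assume the relations of Section \ref{sec:const}, including \eqref{FN}, together with \eqref{eta} and $\delta>\frac49$. Then every weak solution of \eqref{nsf} satisfies the conclusions of Theorem \ref{thm:main}, with constants determined by $\Omega$, the constitutive functions and the initial data.
\end{corollary}

Among admissible triples, the exponent in Theorem \ref{thm:main} is optimal and \eqref{eta} cannot be omitted.

\begin{theorem}\label{thm:sharp}
In each of the following cases there are $T\in(0,\infty)$ and an admissible triple with $\essinf\theta_0>0$ and $\essinf_{(\tau,T)\times\Omega}\theta=0$ for every $\tau<T$.
\begin{enumerate}
\item[(a)] The relations of Section \ref{sec:const} hold, $c_v\ge\underline c\,(1+Z)^{-\delta}$ with $\underline c>0$, and either $\delta\le\frac49$ or $P(Z)=o(Z^{5/3})$ as $Z\to\infty$. Here $\theta$ is bounded and $\rho\in L^\infty(0,T;L^{3(1-\delta)}(\Omega))$.
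\item[(b)] $P(Z)=Z$, $a=0$, $\mu=\kappa=1$ and $\eta=0$. Here $\rho$ is bounded.
\end{enumerate}
\end{theorem}

One might hope that the momentum equation removes the restriction on $\delta$ from Corollary \ref{cor}. It does not, at least for the second conclusion. In the next statement $\beta$ is the growth exponent of $\kappa$ from \eqref{kappa}.

\begin{theorem}\label{thm:fail}
Assume the relations of Section \ref{sec:const}, including \eqref{FN}. Suppose that $c_v\ge\underline c\,(1+Z)^{-\delta}$ with $\underline c>0$, and that
\begin{equation}\label{range}
3\delta+\frac4{\beta-2}<\frac13.
\end{equation}
Then there is a positive $\rho_0\in L^{5/3}(\Omega)$ such that every weak solution with data $\rho_0$, $(\rho u)_0=0$, $\theta_0=1$ satisfies $\essinf_{(0,\tau)\times\Omega}\theta=0$ for all $\tau\in(0,T)$. The same holds with the boundary condition $\theta=1$.
\end{theorem}

The proof of Theorem \ref{thm:main} has two parts.
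\begin{enumerate}
\item[(i)] We derive \eqref{lei} by testing the entropy inequality with the solution of a double obstacle problem, in place of the indicator of $\{\theta<k\}$. The diffusion term then has a sign, and the transport term becomes an inner variation of the Dirichlet integral. No derivative of $\rho$ is needed, and vacuum is allowed.
\item[(ii)] We run a De Giorgi iteration on $\log(1/\theta)$, following \cite{MV,BV}. Averaging over the truncation level removes the need for a lower bound on $c_v$.
\end{enumerate}
Part (i) borrows the elliptic regularization of Brezis and Crandall \cite{BC} and the convexity argument in time of Alt and Luckhaus \cite{AL}. It yields an inequality of Kato type; compare \cite{Ca,DL}.

\head{Notion of weak solution}

We follow \cite[Section 2.1]{FN}. Let $e$ be the specific internal energy. The data satisfy $0\le\rho_0\in L^{3/2}(\Omega)$, $\int\rho_0>0$, $\theta_0>0$ a.e., and $\rho_0s(\rho_0,\theta_0)\in L^1(\Omega)$. A triple $(\rho,u,\theta)$ is \emph{admissible} if the following three conditions hold.
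\begin{enumerate}
\item[(A1)] We have $\rho\ge0$ and $\theta>0$ a.e., $\rho\in L^\infty(0,T;L^{3/2})$ and $\rho e\in L^\infty(0,T;L^1)$. For each $T'<T$, we have $u\in L^2(0,T';H^1_0)$ and $\log\theta,\ \theta^{\beta/2}\in L^2(0,T';H^1)$, and $\rho s$, $\rho su$, $\sigma_0$ are integrable on $(0,T')\times\Omega$.
\item[(A2)] For every bounded continuous $h$ and every $B$ with $B'(z)=h(z)/z^2$,
\[
\partial_t(\rho B(\rho))+\dv(\rho B(\rho)u)+h(\rho)\dv u=0
\]
holds against test functions in $C^1_c([0,T)\times\overline\Omega)$, with initial value $\rho_0B(\rho_0)$.
\item[(A3)] The third line of \eqref{nsf} holds against nonnegative test functions in $C^1_c([0,T)\times\overline\Omega)$, with initial value $\rho_0s(\rho_0,\theta_0)$.
\end{enumerate}
A \emph{weak solution} is an admissible triple with two more properties. It satisfies the momentum equation against test functions in $C^1_c([0,T)\times\Omega)$, with initial value $(\rho u)_0$. Moreover, its total energy $\int(\frac12\rho|u|^2+\rho e)\,dx$ is, for a.e. $t$, at most its finite initial value.

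Condition (A1) adds finite internal energy to the assumptions of \cite{BV}, and \eqref{kappa} bounds $\kappa$ on both sides by the same power. Remark \ref{rem:BV} shows that neither is needed under the hypotheses of \cite{BV}.

\head{Existence theory and remaining questions}

Under \eqref{FN} with $\beta=3$, a weak solution exists for every finite $T$ and all data of finite energy \cite[Theorems 3.1 and 3.2]{FN}. Corollary \ref{cor} applies to all of these solutions. With a smooth positive boundary temperature, weak solutions exist under \eqref{FN} if $\beta>6$ and the third law holds; see \cite{CF} and \cite[Chapter 12]{FNopen}. In that setting Theorem \ref{thm:fail} describes solutions known to exist, for each $0<\delta<\frac19$ and all large $\beta$.

For weak solutions under \eqref{FN} and \eqref{eta}, the minimum principle is thus true for $\delta>\frac49$ and false in general for $\delta<\frac19$. We do not decide the range in between. Nor do we decide whether \eqref{bound} can fail for a weak solution when $\delta\le\frac49$: Theorem \ref{thm:fail} concerns times near $0$, and the triples of Theorem \ref{thm:sharp} do not solve the momentum equation. As in \cite{BV}, we require $u\in L^2H^1_0$ throughout.

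\head{Outline of the paper}

Section \ref{sec:const} fixes the constitutive relations. The local entropy inequality is derived in Section \ref{sec:lei}. Sections \ref{sec:dg}, \ref{sec:sharp} and \ref{sec:fail} prove Theorems \ref{thm:main}, \ref{thm:sharp} and \ref{thm:fail}. Appendix \ref{app:obs} contains the estimates for the obstacle problem, and Appendix \ref{app:dir} treats a prescribed boundary temperature.

\section{Constitutive relations and notation}\label{sec:const}

The stress is $\mathbb S=\mu(\nabla u+\nabla u^\top-\frac23I\dv u)+\eta I\dv u$. The coefficients $\mu>0$, $\eta\ge0$ and $\kappa$ are $C^1$ functions of $\theta\in[0,\infty)$, and
\begin{equation}\label{kappa}
\underline\kappa(1+\theta^\beta)\le\kappa(\theta)\le\overline\kappa(1+\theta^\beta),\qquad \beta\ge3\delta,\qquad\beta\ge3\ \text{ if }a>0,
\end{equation}
with $\underline\kappa>0$.

In \eqref{eos} we take $P\in C^1([0,\infty))$ with $P(0)=0$ and $P'>0$ on $[0,\infty)$. Gibbs' relation gives
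\[
\rho e=\tfrac32\theta^{5/2}P(Z)+a\theta^4,\qquad c_v(Z)=\frac94\,\frac{\frac53P(Z)-ZP'(Z)}{Z},
\]
and we assume \eqref{cv}. Then $P(Z)/Z^{5/3}$ decreases to a limit $p_\infty\ge0$. For example, $c_v=\frac32(1+Z)^{-\delta}$ and any $p_\infty\ge0$ are realized by
\[
P(Z)=p_\infty Z^{5/3}+\tfrac49Z\int_1^\infty c_v(Zy)y^{-5/3}dy .
\]

Write $\Sigma(\rho,\theta)=\rho s(\rho,\theta)$, extended by continuity to $\rho=0$. The heat capacity per unit volume is
\[
b(\rho,\theta):=\theta\,\partial_\theta\Sigma=\partial_\theta(\rho e)=\rho c_v(Z)+4a\theta^3 .
\]
We shall use the relations
\begin{gather}
\partial_\theta p=\tfrac23\rho c_v+\tfrac43a\theta^3\le b\le\overline c\,\rho^{1-\delta}\theta^{3\delta/2}+4a\theta^3,\label{b}\\
\rho e=\tfrac32p_\infty\rho^{5/3}+\int_0^\theta b(\rho,\xi)\,d\xi.\label{e}
\end{gather}

The following hypotheses of the existence theory are assumed only where stated:
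\begin{equation}\label{FN}
a>0,\quad p_\infty>0,\quad\mu(\theta)\simeq1+\theta,\quad|\mu'|\le C,\quad\eta(\theta)\le C(1+\theta).
\end{equation}
Here $\simeq$ means comparable up to positive constants. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $L^rX$ for $L^r(0,T;X)$, and $y_\pm=\max\{\pm y,0\}$.

\section{The local entropy inequality for weak solutions}\label{sec:lei}

For $k>0$ put
\[
E_k(t)=\int_\Omega\big(\Sigma(\rho,k)-\Sigma(\rho,\theta)\big)_+(t,x)\,dx,
\]
with $E_k(0)$ computed from the initial data. The \emph{local entropy inequality} states that, for every $k>0$,
\begin{equation}\label{lei}
E_k(t)+\int_{t'}^t\!\int_{\{\theta\le k\}}\sigma_0\le E_k(t')+\int_{t'}^t\!\int_{\{\theta\le k\}}\partial_\theta p(\rho,k)\dv u
\end{equation}
for a.e. $0<t'<t<T$, and also for $t'=0$ and a.e. $t$. When $a=0$, this is the inequality assumed in \cite{BV}.

\begin{proposition}\label{prop:lei}
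Let $(\rho,u,\theta)$ be admissible, with $\rho\in L^\infty L^{3(1-\delta)}$. Suppose that $S$ is bounded below or that $a\theta^3\in L^\infty L^{3/2}$. Then \eqref{lei} holds.
\end{proposition}

We deduce this from a lemma in which $m$ and $w$ are related only by their signs.

\begin{lemma}\label{lem:kato}
Let $T<\infty$, $u\in L^2H^1_0$, $m_0\in L^1(\Omega)$, and $m,mu,w,g\in L^1L^1$. Suppose that
\begin{equation}\label{sub}
\partial_tm+\dv(mu-\nabla w)\le g,\qquad m(0)=m_0,
\end{equation}
against nonnegative test functions in $C^1_c([0,T)\times\overline\Omega)$. Suppose also that:
\begin{enumerate}
\item[(a)] $m=m_1-f^2$ with $m_1\in L^2L^2$ and $f\in L^2H^1$;
\item[(b)] either $(m_1)_+\in L^\infty L^{3/2}$, or $f=0$ and $(m_1)_-\in L^\infty L^{3/2}$;
\item[(c)] $|\nabla w|\le z_0q_0$ with $z_0\in L^2H^1$ and $q_0\in L^2L^2$;
\item[(d)] $mw\ge0$ and $w\ne0$ a.e.
\end{enumerate}
Set $m(t)=m_0$ and $g(t)=0$ for $t<0$. Then
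\[
\frac d{dt}\int_\Omega m_+\,dx\le\int_{\{w>0\}}g\,dx\qquad\text{in }\mathcal D'(-\infty,T).
\]
\end{lemma}

\begin{proof}
For $0<\eps\le1$ and $n\in L^1(\Omega)$ define
\begin{equation}\label{H}
\mathcal H_\eps(n)=\max\Big\{\int_\Omega n\varphi\,dx-\frac\eps2\|\varphi\|_{H^1}^2:\ \varphi\in H^1(\Omega),\ 0\le\varphi\le1\Big\}.
\end{equation}
Let $\varphi[n]$ be the unique maximizer. Then
\begin{gather}
\mathcal H_\eps(n)-\mathcal H_\eps(n')\le\int(n-n')\varphi[n],\label{convex}\\
\eps\|\varphi[n]-\varphi[n']\|_{H^1}^2\le\int(n-n')(\varphi[n]-\varphi[n']).\label{monot}
\end{gather}
Thus $\mathcal H_\eps$ is $1$-Lipschitz on $L^1$. By density, $\mathcal H_\eps(n)\uparrow\int n_+$ as $\eps\downarrow0$.

Fix $\Psi\in C^\infty([0,T]\times\overline\Omega)$, to be chosen in Step 3. Put $n=m+\eps\Psi$ and $n_1=m_1+\eps\Psi$. Then $n$ satisfies \eqref{sub} with $g$ replaced by $g_\eps=g+\eps(\partial_t\Psi+\dv(\Psi u))$. Write $\mathbf F=nu-\nabla w$. For $t<0$ extend $n$ by its initial value, and $\mathbf F$, $g_\eps$ by zero. The first two steps prove that, with $\varphi=\varphi[n(t)]$,
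\begin{equation}\label{chain}
\frac d{dt}\mathcal H_\eps(n)\le\int_\Omega(\mathbf F\cdot\nabla\varphi+g_\eps\varphi)\,dx\qquad\text{in }\mathcal D'(-\infty,T).
\end{equation}

\step{1}{Smoothing the test function.}

We use a mollifier shifted into the domain, as in \cite{EG}. Let $X$ be a smooth vector field with $|X|\le\frac12$, pointing strictly inward on $\partial\Omega$. Let $\zeta\ge0$ be a mollifier with sufficiently small support. For small $\lambda>0$ set
\[
J\phi(x)=\int\zeta(y)\,\phi(x+\lambda X(x)+\lambda y)\,dy,\qquad x\in\overline\Omega .
\]
Then $J$ maps $L^1(\Omega)$ boundedly into $C^1(\overline\Omega)$, and $J1=1$. Its kernel lies between $0$ and $C\lambda^{-3}\ind_{\{|x-x'|<\lambda\}}$, and $|\nabla J\phi|\le2J|\nabla\phi|$. As $\lambda\to0$, $J$ converges strongly to the identity on $L^r$ and $W^{1,r}$ for $r<\infty$.

Let $J^*$ be the adjoint, and put $\varphi_\lambda(t)=\varphi[J^*n(t)]$. If $t'<t$ are Lebesgue points of $n$, we may test \eqref{sub} on $(t',t)$ with the time independent function $J\varphi_\lambda(t)$. By \eqref{convex},
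\[
\mathcal H_\eps(J^*n(t))-\mathcal H_\eps(J^*n(t'))\le\int_{t'}^t\!\int_\Omega\big(\mathbf F(\tau)\cdot\nabla J\varphi_\lambda(t)+g_\eps(\tau)J\varphi_\lambda(t)\big)\,dx\,d\tau .
\]
Take $t'=t-h$, divide by $h$, and let $h\to0$. Since $J\varphi_\lambda$ is bounded in $L^\infty C^1$, we obtain
\begin{equation}\label{chainJ}
\frac d{dt}\mathcal H_\eps(J^*n)\le\int_\Omega(\mathbf F\cdot\nabla J\varphi_\lambda+g_\eps J\varphi_\lambda)\,dx\qquad\text{in }\mathcal D'(-\infty,T).
\end{equation}

\step{2}{The limit $\lambda\to0$.}

For a.e. $t>0$ we have $n(t)\in L^2$ and $\mathbf F(t)\in L^{3/2}$. At such times $J^*n\rightharpoonup n$ in $L^2$. By \eqref{monot} and Lemma \ref{lem:obs}(a), $\varphi_\lambda\to\varphi$ in $H^1$ and $\varphi_\lambda$ is bounded in $H^2$. Hence $J\varphi_\lambda\to\varphi$ in $W^{1,3}$. Also $\mathcal H_\eps(J^*n)\to\mathcal H_\eps(n)$; this extends to all $n\in L^1$ by the Lipschitz property. So both sides of \eqref{chainJ} converge for a.e. $t$, and it remains to dominate the term containing $\mathbf F$.

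Given $z\in H^1(\Omega)$, extend it to $H^1(\R^3)$. Fix $\chi\in C_c^\infty$ equal to $1$ on the unit ball, let $\chi_\lambda=\lambda^{-3/2}\chi(\cdot/\lambda)$, and put
\[
\hat z=(\chi_\lambda^2*|z|^2)^{1/2}+\lambda(\chi_\lambda^2*|\nabla z|^2)^{1/2}.
\]
The Sobolev inequality on balls of radius $\lambda$ gives $(J^*|z|^4)^{1/4}\le C\hat z$. Differentiating $z$ in the first term and $\chi_\lambda$ in the second, and using Cauchy-Schwarz, we find $\|\hat z\|_{H^1}\le C\|z\|_{H^1}$.

Since $|\mathbf F|\le|n_1||u|+f^2|u|+z_0q_0$, H\"older's inequality gives
\begin{align*}
\Big|\int\mathbf F\cdot\nabla J\varphi_\lambda\Big|&\le2\int J^*|\mathbf F|\,|\nabla\varphi_\lambda|\\
&\le C\int\Big((J^*n_1^2)^{1/2}\hat u+(J^*f^2)^{1/2}\hat u\hat f+(J^*q_0^2)^{1/2}\hat z_0\Big)|\nabla\varphi_\lambda|.
\end{align*}
By (b), Lemma \ref{lem:obs}(b) applies to $J^*n=J^*n_1-J^*f^2$. It gives
\[
\|z\nabla\varphi_\lambda\|_2+\|z(J^*f^2)^{1/2}\ind_{\{\varphi_\lambda>0\}}\|_2\le C_\eps\|z\|_{H^1},
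\]
uniformly in $t$ and $\lambda$. As $\nabla\varphi_\lambda=0$ a.e. on $\{\varphi_\lambda=0\}$, we conclude that
\[
\Big|\int\mathbf F\cdot\nabla J\varphi_\lambda\Big|\le C_\eps\big(\|n_1\|_2\|u\|_{H^1}+\|f\|_{H^1}\|u\|_{H^1}+\|q_0\|_2\|z_0\|_{H^1}\big).
\]
The right side is integrable in time. This proves \eqref{chain}.

\step{3}{The limit $\eps\to0$.}

Let $A=\{0<\varphi<1\}$. By Lemma \ref{lem:obs}(a), $n=\eps(\varphi-\Delta\varphi)$ on $A$, while $\nabla\varphi=0$ a.e. off $A$. Since $u\in H^1_0$, integration by parts gives
\[
\int nu\cdot\nabla\varphi=\eps\int\Big(\nabla u:\nabla\varphi\otimes\nabla\varphi-\tfrac12(|\nabla\varphi|^2+\varphi^2)\dv u\Big).
\]
By Lemma \ref{lem:obs}(c), $\eps|\nabla\varphi|^2$ is bounded in $L^2L^2$. It tends to $0$ in $L^1L^1$, because $\frac\eps2\|\varphi\|_{H^1}^2\le\int n_+-\mathcal H_\eps(n)$. It therefore tends to $0$ weakly in $L^2L^2$, and the transport term tends to $0$ in $L^1(0,T)$.

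For the diffusion term, (d) and Lemma \ref{lem:obs}(a) give
\begin{equation}\label{diff}
-\int\nabla w\cdot\nabla\varphi=\int w\Delta\varphi=\int_Aw\Big(\varphi-\frac m\eps-\Psi\Big)\le\int_A(|w|-w\Psi).
\end{equation}
Let $\mathcal N=\{w\Psi\le|g|+|w|\}$. We claim that, a.e.,
\begin{equation}\label{point}
g\varphi+(|w|-w\Psi)\ind_A\le g\ind_{\{w>0\}}+R_\Psi,\qquad R_\Psi:=(|g|+|w|)\ind_{\mathcal N}+(w\Psi)_- .
\end{equation}
On $\mathcal N$ and on $A\setminus\mathcal N$ this follows from $g\varphi\le g\ind_{\{w>0\}}+|g|$. Off $A\cup\mathcal N$, the function $n$ has strictly the sign of $w$, so $\varphi=\ind_{\{w>0\}}$ by Lemma \ref{lem:obs}(a). This proves \eqref{point}.

Letting $\eps\to0$ in \eqref{chain}, we obtain
\[
\frac d{dt}\int m_+\le\int_{\{w>0\}}g+\ind_{\{t>0\}}\int R_\Psi .
\]
Now take $\Psi=L\Psi_j$, where $|\Psi_j|\le1$ and $\Psi_j\to\operatorname{sign}w$ a.e. Then
\[
\limsup_{j\to\infty}\iint R_\Psi\le\iint_{\{L|w|\le|g|+|w|\}}(|g|+|w|).
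\]
Since $w\ne0$ a.e., the right side tends to $0$ as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lei}]
We work on $(0,T')$ with $T'<T$. Apply (A2) with $h(\rho)=-\frac23\min\{\rho c_v(\rho k^{-3/2}),j\}$ and $B(1)=S(k^{-3/2})$. We have $|B(\rho)|\le C(1+|\log\rho|)$ and $|h(\rho)|\le C\rho^{1-\delta}$, so we may let $j\to\infty$. Adding the constant $\frac43ak^3$, we find
\[
\partial_t\Sigma(\rho,k)+\dv(\Sigma(\rho,k)u)=\partial_\theta p(\rho,k)\dv u .
\]
Subtracting (A3) gives \eqref{sub} with
\[
m=\Sigma(\rho,k)-\Sigma(\rho,\theta),\qquad w=\int_\theta^k\frac{\kappa(\xi)}\xi\,d\xi,\qquad g=\partial_\theta p(\rho,k)\dv u-\sigma_0 .
\]
Condition (c) holds with $z_0=1+\theta^{\beta/2}$ and $q_0=C(|\nabla\log\theta|+|\nabla\theta^{\beta/2}|)$. Condition (d) holds whenever $|\{\theta=k\}|=0$.

To check (a) and (b), write $m=m_M+\frac43a(k^3-\theta^3)$, where $m_M=\int_\theta^k\rho c_v(\rho\xi^{-3/2})\,d\xi/\xi$. By \eqref{cv},
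\[
|m_M|\le C\rho^{1-\delta}(1+|\log\theta|+\theta^{3\delta/2}).
\]
The first factor lies in $L^\infty L^3$ and the second in $L^2L^6$. Hence $m_M\in L^2L^2$.

If $S$ is bounded below, take $f^2=\frac43a\theta^3$. Then $f\in L^2H^1$ by \eqref{kappa} and (A1). Moreover $(m_1)_+\le C(1+\rho)\in L^\infty L^{3/2}$.

Otherwise $\delta=0$, and we take $f=0$. Here $a\theta^3\in L^\infty L^{3/2}\cap L^1L^3\subset L^2L^2$. By Cauchy-Schwarz and \eqref{e}, $(m_M)_-\le(\rho e)^{1/2}(\overline c\rho/k)^{1/2}\in L^\infty L^{3/2}$.

Lemma \ref{lem:kato} now gives \eqref{lei} for all but countably many $k$. The remaining values follow by approximating $k$ from above.
\end{proof}

\section{Lower bounds: the proof of Theorem \ref{thm:main}}\label{sec:dg}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:lei} or by hypothesis, \eqref{lei} holds. We may assume that $q=\omega/(1-\delta)>3$ is finite. By \eqref{b}, $b(\rho,k)$ is bounded in $L^\infty L^q$, uniformly for $k\le1$. Put
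\[
\mathsf M=\int\rho_0,\qquad\mathsf S=\int\Sigma(\rho_0,\theta_0),\qquad\mathsf E=\|\rho e\|_{L^\infty L^1}.
\]
By (A2) and (A3), $\int\rho(t)=\mathsf M$ and $\int\Sigma(\rho,\theta)(t)\ge\mathsf S$ for a.e. $t$.

\step{1}{A warm set of definite size.}

Since $S$ is strictly decreasing and $\theta_0>0$, there are $Z_1$ and $\varsigma>0$ with $\mathsf MS(Z_1)\le\mathsf S-3\varsigma$. By \eqref{cv}, $S(Z)\le S(Z_1)+\overline cZ_1/Z$ for all $Z$. Hence, for a sufficiently small $k_0\le\theta_*$,
\[
\int\Sigma(\rho,k_0)\,dx\le\mathsf MS(Z_1)+Ck_0^{3/2}\le\mathsf S-2\varsigma .
\]
Thus $m=\Sigma(\rho,k_0)-\Sigma(\rho,\theta)$ satisfies $\int m_++2\varsigma\le\int m_-$. By \eqref{e}, for any $L\ge k_0$,
\[
m_-\le\frac{\rho e}L+\ind_{\{\theta>k_0\}}\int_{k_0}^Lb(\rho,\xi)\frac{d\xi}\xi\le\frac{\rho e}L+C_L(1+\rho)\ind_{\{\theta>k_0\}}.
\]
Take first $L=k_0$, and then $L=k_0+\mathsf E/\varsigma$. With H\"older's inequality we obtain
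\begin{equation}\label{warm}
E_{k_0}(t)\le C,\qquad|\{\theta(t)>k_0\}|\ge c>0\qquad\text{for a.e. }t .
\end{equation}

\step{2}{The inequality at each level.}

Let $v=\log(1/\theta)$ and $\ell_0=\log(1/k_0)$. For $\ell\ge\ell_0$ define the functions of time
\begin{align*}
E(\ell)&=E_{e^{-\ell}},& D(\ell)&=\|(v-\ell)_+\|_6^2,\\
B(\ell)&=\int_{\{v\ge\ell\}}b(\rho,e^{-\ell})\,dx,& Q(\ell)&=\int_{\{v\ge\ell\}}b(\rho,e^{-\ell})^2dx .
\end{align*}
By Fubini's theorem, $E(\ell)=\int_\ell^\infty B(\xi)\,d\xi$. Both $E$ and $D$ are nonincreasing in $\ell$.

By \eqref{warm} and the Sobolev-Poincar\'e inequality, $D(\ell)\le C\|\nabla(v-\ell)_+\|_2^2$. On $\{\theta\le k_0\}$ we have $\sigma_0\ge\underline\kappa|\nabla v|^2+\underline\eta|\dv u|^2$. So \eqref{lei}, \eqref{b} and Young's inequality give, in the sense of distributions,
\begin{equation}\label{level}
\frac d{dt}E(\ell)+cD(\ell)\le CQ(\ell).
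\end{equation}

\step{3}{Tchebyshev estimates.}

For $\xi>\ell$ we have $|\{v\ge\xi\}|\le D(\ell)^3(\xi-\ell)^{-6}$. Let $q'$ be conjugate to $q$, and set
\[
\gamma_1=\frac{2(q-3)}{3(q-1)},\qquad\gamma_2=1-\frac{q'}3 .
\]
Because $q>3$, we have $0<\gamma_1<\gamma_2<1$ and $\gamma_2>\frac12$.

Since $\gamma_1+(2-\gamma_1)/q+\frac13=1$, H\"older's inequality gives
\[
Q(\xi)\le CB(\xi)^{\gamma_1}|\{v\ge\xi\}|^{1/3}.
\]
We have no bound on $B(\xi)$ in terms of $E$ at an individual level. However, its mean over $[\ell+h,\ell+2h]$ is at most $E(\ell)/h$. By Jensen's inequality,
\begin{equation}\label{Q}
\frac1h\int_{\ell+h}^{\ell+2h}Q(\xi)\,d\xi\le Ch^{-2-\gamma_1}E(\ell)^{\gamma_1}D(\ell).
\end{equation}
Next, $B(\xi)\le C|\{v\ge\xi\}|^{1/q'}$. Integrating over $\xi>\ell+h$ gives $E(\ell+h)\le CD(\ell)^{3/q'}h^{1-6/q'}$. We raise this to the power $q'/3$ and use $E(\ell+h)\le E(\ell)$ to get
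\begin{equation}\label{E}
E(\ell+h)\le Ch^{-1-\gamma_2}E(\ell)^{\gamma_2}D(\ell).
\end{equation}

\step{4}{The iteration.}

Fix $t_1\in(0,T)$ and let $\tau=\frac12\min\{t_1,1\}$. For $M\ge1$ put
\[
\ell_j=\ell_0+M(1-2^{-j}),\qquad h_j=M2^{-j-2},\qquad T_j=t_1-\tau(1+2^{-j}),
\]
\[
U_j=\esssup_{(T_j,t_1)}E(\ell_j)+\int_{T_j}^{t_1}D(\ell_j)\,dt .
\]
The function $Q(\ell_0)$ is bounded, so \eqref{warm} and \eqref{level} give $U_j\le U_0\le C^*$.

Average \eqref{level} over the levels in $[\ell_j+h_j,\ell_{j+1}]$. Integrate from $t'$ to $t$, and average over $t'\in(T_j,T_{j+1})$. By \eqref{Q} and \eqref{E},
\begin{align*}
U_{j+1}&\le Ch_j^{-2-\gamma_1}U_j^{1+\gamma_1}+C2^j\tau^{-1}h_j^{-1-\gamma_2}U_j^{1+\gamma_2}\\
&\le C_1\tau^{-1}M^{-3/2}\,8^jU_j^{1+\gamma_1}.
\end{align*}
Choose $M=C\tau^{-2/3}$ with $C$ so large that $C_1\tau^{-1}M^{-3/2}(C^*)^{\gamma_1}\le8^{-1/\gamma_1}$. By induction, $U_j\le C^*8^{-j/\gamma_1}\to0$. Therefore $v\le\ell_0+M$ a.e. on $(t_1-\tau,t_1)\times\Omega$. As $t_1$ was arbitrary, \eqref{bound} follows.

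If $\essinf\theta_0>0$, choose $k_0\le\essinf\theta_0$. Then $E(\ell)$ vanishes at $t=0$. Extend $E$, $D$ and $Q$ by zero to negative times. Inequalities \eqref{level}--\eqref{E} remain true, and we may take $\tau=1$ for every $t_1$.
\end{proof}

\begin{remark}\label{rem:BV}
Once \eqref{lei} is known, the upper bound on $\kappa$ is not used, and finite energy is used only for \eqref{warm}. Suppose that $T<\infty$ and that $S$ is unbounded below, as in \cite{BV}. Then \eqref{lei} and Young's inequality already bound $E_{\theta_*}(t)$. For large $R$, the set $\{R^{-1}\le\rho(t)\le R\}$ has measure bounded below. On this set $\Sigma(\rho,\theta_*)-\Sigma(\rho,k)\to\infty$ uniformly as $k\to0$. Hence \eqref{warm} holds for small $k_0$, and the proof above also recovers the theorem of \cite{BV}.
\end{remark}

\section{Sharpness: the proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

In both examples $u$ is Lipschitz in $x$ for $t<T$, and $\rho$ is obtained by transporting $\rho_0$. Thus (A2) holds. The temperature is constant in $x$ near $\partial\Omega$. Write $D_t=\partial_t+u\cdot\nabla$. Where $\theta$ is $C^2$, the entropy inequality is equivalent to
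\begin{equation}\label{super}
b\,D_t\theta+\theta\,\partial_\theta p\,\dv u-\dv(\kappa\nabla\theta)\ge\mathbb S:\nabla u .
\end{equation}
We assume $0\in\Omega$ and put $r=|x|$, $\tau=T-t$. Let $0\le\chi\le1$ be a radial cutoff, equal to $1$ on $B_{3r_0}$ and supported in $B_{4r_0}\Subset\Omega$. We first choose $r_0$ small, and then $T\le r_0$ small.

\begin{proof}[Proof of (a)]
Let $R=(r^2+\tau^2)^{1/2}$, $\zeta=R-r/2$ and $L(y)=\log(1/y)$. Let $\tilde\chi\ge0$ be smooth, equal to $0$ on $B_{r_0}$ and to $1$ outside $B_{2r_0}$. Define
\begin{gather*}
u=\chi L(R)^{-1/2}r^{1/2}R^{-3/2}x,\qquad
\rho_0=\chi\big(r^{-1}L(r)^{-2/5}\big)^{1/(1-\delta)}+1-\chi,\\
\int_0^\theta\kappa(\xi)\,d\xi=\Theta:=\chi L(\zeta)^{-1/40}+1-\chi+T^{-1/2}t\,\tilde\chi .
\end{gather*}
Then $\theta\simeq\Theta\le2$ and $\inf\theta_0>0$. Moreover $\theta\to0$ as $(t,x)\to(T,0)$.

In $B_{3r_0}$, direct differentiation gives
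\[
\dv u\simeq|\nabla u|\simeq L(R)^{-1/2}r^{1/2}R^{-3/2}.
\]
Along a trajectory with final radius $r_T$ we have $0\le\dot r\le\frac12$. Hence $r\le r_T$ and $R\ge c(r_T+\tau)$, so $\int_0^T|\nabla u|\,dt\le C$ along it. Radii and densities therefore change by bounded factors. It follows that
\[
\rho^{1-\delta}\simeq r^{-1}L(r)^{-2/5}\quad\text{in }B_{2r_0},
\]
with constants independent of $r_0$, and that $c\le\rho\le C(r_0)$ outside $B_{r_0}$. Thus $\rho\in L^\infty L^{3(1-\delta)}$. By \eqref{e} and our assumption on $P$, the internal energy is bounded. Since $|\nabla u|+|\nabla\log\theta|\le C/r$, condition (A1) holds.

We now check \eqref{super} for $x\ne0$. The heat conduction term is $-\Delta\Theta$. The function $\Phi(y)=L(y)^{-1/40}$ is increasing and concave for small $y$. In $B_{2r_0}$ we have $\Delta\zeta\le3/R-1/r$, $|D_t\zeta|\le C$ and $b=o(1/r)$. Hence
\[
\frac b\kappa D_t\Phi(\zeta)-\Delta\Phi(\zeta)\ge\Phi'(\zeta)\Big(\frac1r-\frac3R-Cb\Big)\ge-CR^{-2}L(R)^{-1}.
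\]
Likewise $\mathbb S:\nabla u\le CR^{-2}L(R)^{-1}$. The lower bound on $c_v$ gives $\theta\partial_\theta p\ge c\,\Theta^2\rho^{1-\delta}$. Since $r^{-1/2}L(r)^{-2/5}$ is decreasing,
\[
\theta\,\partial_\theta p\,\dv u\ge cL(R)^{-\frac1{20}-\frac12}\,r^{-1/2}L(r)^{-2/5}R^{-3/2}\ge cR^{-2}L(R)^{-19/20}.
\]
For small $r_0$, this exceeds the two preceding errors by at least $1$.

The last term of $\Theta$ contributes $\frac b\kappa T^{-1/2}\tilde\chi+O(T^{1/2})$ to the left side of \eqref{super}. For small $T$, the error is absorbed by the margin in $B_{2r_0}$. Outside $B_{2r_0}$ we have $b\ge c$, and all other terms are bounded independently of $T$. So \eqref{super} holds there as well.

For $t\le T'<T$, the entropy flux is bounded near $x=0$. The line $x=0$ is therefore removable, and (A3) follows.
\end{proof}

\begin{proof}[Proof of (b)]
Here $b=\frac32\rho$ and $\partial_\theta p=\rho$. Let $\tilde r$ be smooth and positive on $\overline\Omega\setminus\{0\}$, equal to $r$ on $\supp\chi$, and constant near $\partial\Omega$. Let $0\le\psi\le1$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $\eps=0.01$ and $y=\tau^{2/5}/\tilde r$, set $\rho_0=1$ and
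\[
u=\chi\frac\eps\tau\min\{1,y^3\}\,x,\qquad\theta=\tau^\eps\psi(1/y)+\Gamma,\qquad\Gamma=\tilde r^{-11/4}e^{-y}.
\]
For $t<T$ the temperature is smooth and positive, and $\theta(t,0)=\tau^\eps\to0$. Also $\theta\le1+\tilde r^{-11/4}\in L^1$ and $\|\nabla u\|_2^2\le C\tau^{-4/5}$.

On $\{y>1\}$ we have $\dv u=3\eps/\tau$ and $\mathbb S=0$. On $\{y<1\}$ we have $\mathbb S:\nabla u\le C\tau^{-2}y^6$. There $\dv u=0$, except on $\supp\nabla\chi$, where it is bounded. Thus $c\tau^{3\eps}\le\rho\le C$. Next,
\[
\tau D_t\log\Gamma=\tfrac25y+\chi\eps\min\{1,y^3\}(y-\tfrac{11}4)\ge\tfrac13y .
\]
Consequently
\[
\tfrac32\rho D_t\Gamma\ge\Lambda:=c\,\tau^{-2.07}y^{15/4}e^{-y},\qquad|\Delta\Gamma|\le C\tau^{0.17}y(1+y)^2\Lambda .
\]
So $\Delta\Gamma=o(\Lambda)$ where $y\le\tau^{-1/20}$, and $\Delta\Gamma$ is bounded elsewhere.

On $\{y>1\}$, the term $\tau^\eps$ contributes $\frac32\eps\rho\tau^{\eps-1}\ge c\tau^{4\eps-1}$ to the left side of \eqref{super}. This absorbs the bounded part of $\Delta\Gamma$. On $\{y<1\}$, the remaining terms are at most
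\[
C\big(\tau^{-2}y^6+\tau^{-1}\ind_{\{y\ge1/2\}}+\ind_{\supp\nabla\chi}\big)=o(\Lambda).
\]
Hence \eqref{super} holds for small $T$.
\end{proof}

\section{Failure of the minimum principle: the proof of Theorem \ref{thm:fail}}\label{sec:fail}

The initial density contains a sequence of small dense balls. Each expands under its own pressure before heat can reach it. We compare the solution with an affine expansion of a monatomic gas \cite{Dy}, using the relative energy method of \cite{FNws}.

Let $\mathsf e=\frac32\theta^{5/2}P(Z)$ and $\Sigma_M=\rho S(Z)$ be the molecular parts of $\rho e$ and $\Sigma$. Under \eqref{FN} we have $\mathsf e\simeq\rho^{5/3}+\rho\theta$. The function $\mathfrak g(Z)=\frac52P(Z)/Z-S(Z)$ has derivative $P'(Z)/Z$. It is an increasing bijection of $(0,\infty)$ onto $\R$, and $\mathfrak g(Z)\simeq Z^{2/3}$ for large $Z$. Define
\[
\Pi(G,\Theta)=\max_{\rho\ge0}\big\{G\rho+\Theta\Sigma_M(\rho,\Theta)-\mathsf e(\rho,\Theta)\big\}=\Theta^{5/2}P\big(\mathfrak g^{-1}(G/\Theta)\big).
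\]
The maximum is attained at $\rho=\Theta^{3/2}\mathfrak g^{-1}(G/\Theta)$. The function $\Pi$ is positive, increasing in $G$, and homogeneous of degree $\frac52$. When $G/\Theta$ is large, $\Pi\simeq G^{5/2}$.

\begin{proof}[Proof of Theorem \ref{thm:fail}]
By \eqref{range} we can fix $\varkappa\in(\frac53,2)$ with
\begin{equation}\label{vk}
1+\varkappa+\frac4{\beta-2}<3(1-\delta).
\end{equation}

\step{1}{The data and the comparison functions.}

For $j\ge4$ choose smooth cutoffs $0\le\chi_j,\tilde\chi_j\le1$ on $\R^3$. We require $\chi_j=1$ on $\{|y|\le3j\}$ and $\tilde\chi_j=1$ near $\supp\chi_j$. We also require $\|\nabla\chi_j\|_{L^3}\le j^{-3}$, which a logarithmic cutoff achieves.

Choose disjoint balls compactly contained in $\Omega$, with centers $x_j$. Given a large number $N_j$, put
\[
r_j=N_j^{-\varkappa},\quad d_j=\frac{N_j}{r_j},\quad y=\frac{x-x_j}{r_j},\quad\ell(t)=(1+d_j^2t^2)^{1/2}.
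\]
For $0\le t\le j/d_j$ we have $\ell\le2j$, and we define
\[
U_j=\chi_j(y)\frac{\dot\ell}\ell(x-x_j),\quad\Theta_j=1-\chi_j(y)(1-\ell^{-2}),\quad G_j=N_j^2\tilde\chi_j(y)^2\,\frac{\ell^2-|y|^2}{2\ell^4}.
\]
Let $\mathcal B_j$ be the support of $x\mapsto\tilde\chi_j(y)$, and set
\[
\rho_0=\mathfrak g^{-1}\Big(\sum_iG_i(0,\cdot)\Big).
\]
On $\mathcal B_j$ we have $\rho_0\le CN_j^3$. Since $\varkappa>\frac53$, we can choose the $N_j$ successively so large that $\mathcal B_j$ lies in the $j$th ball, $j/d_j\le1/j$, and
\begin{equation}\label{small}
\int_{\mathcal B_j}(1+\rho_0^{5/3})\,dx\le2^{-j}\min\{1,r_4^3,\dots,r_{j-1}^3\}.
\end{equation}
One further largeness condition is imposed in Step 4. Constants $C_j$ and $c_j$ may depend on $j$ and on $N_i$ for $i<j$, but not on $N_i$ for $i\ge j$.

Consider any weak solution with these data. The energy inequality and (A3) give, for a.e. $t$ and every positive $C^1$ function $\Theta$ equal to $1$ on $\partial\Omega$,
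\begin{multline}\label{ball}
\Big[\int\big(\tfrac12\rho|u|^2+\rho e-\Theta\Sigma\big)\Big]_0^t+\int_0^t\!\!\int\Theta\sigma_0\\
\le\int_0^t\!\!\int\big(\kappa\nabla\log\theta\cdot\nabla\Theta-\Sigma(\partial_t\Theta+u\cdot\nabla\Theta)\big).
\end{multline}
With the boundary condition $\theta=1$, this is part of the definition of a weak solution. Take $\Theta=1$ and use $\Sigma\le\frac12\rho e+C(1+\rho)$. By \eqref{small}, the total energy is bounded independently of the $N_j$. Put $\mathcal D=\int\sigma_0\,dx$. The Korn and Sobolev inequalities then give
\begin{equation}\label{D}
\|u\|_6^2+\|\kappa(\theta)\|_3\le C(\mathcal D+1).
\end{equation}

Fix a large $j$ and drop the index from $N,r,d,U,\Theta$. Suppose, for a contradiction, that
\begin{equation}\label{contra}
\theta\ge1/j\quad\text{a.e. on }(0,j/d)\times\Omega .
\end{equation}

\step{2}{The relative energy.}

Let $G=G_j+\sum_{i<j}G_i(0,\cdot)$, $\tilde u=u-U$ and $D=\partial_t+U\cdot\nabla$. Define
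\[
f=\tfrac12\rho|\tilde u|^2+f_M+a\big(\theta^4-\tfrac43\Theta\theta^3+\tfrac13\Theta^4\big),\qquad f_M=\mathsf e-\Theta\Sigma_M-G\rho+\Pi(G,\Theta).
\]
The radiative term is nonnegative. So are both terms in the decomposition
\begin{equation}\label{fM}
f_M=\int_\Theta^\theta\Big(1-\frac\Theta\xi\Big)\rho c_v(\rho\xi^{-3/2})\,d\xi+\Big[\Pi(G,\Theta)-G\rho+(\mathsf e-\Theta\Sigma_M)(\rho,\Theta)\Big].
\end{equation}
Put $\mathcal F=\int f\,dx$ and $\mathcal P=\int(\Pi(G,\Theta)+\frac a3\Theta^4)\,dx$. At $t=0$, $f$ vanishes outside $\bigcup_{i>j}\mathcal B_i$. Hence $\mathcal F(0)\le Cr^3$ by \eqref{small}.

Test the momentum equation with $U$ and the continuity equation with $\frac12|U|^2-G$. Combining these with \eqref{ball}, we get
\begin{equation}\label{rel}
[\mathcal F-\mathcal P]_0^t+\int_0^t\!\!\int\Theta\sigma_0\le\int_0^t\!\!\int(I_1+I_2),
\end{equation}
where
\begin{align*}
I_1&=-\rho\,\tilde u\otimes\tilde u:\nabla U-\rho\tilde u\cdot(DU+\nabla G)-\rho DG-\tfrac23\mathsf e\dv U-\Sigma_M(D\Theta+\tilde u\cdot\nabla\Theta),\\
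I_2&=\kappa\nabla\log\theta\cdot\nabla\Theta+\mathbb S:\nabla U-\tfrac a3\theta^4\dv U-\tfrac43a\theta^3(\partial_t\Theta+u\cdot\nabla\Theta).
\end{align*}

\step{3}{Estimates for $I_1$ and $I_2$.}

In the core $\{|y|\le3j\}$, with $h=\dot\ell/\ell\ge0$, we have
\[
\nabla U=hI,\quad DU+\nabla G=0,\quad DG=-2hG,\quad D\Theta=-2h\Theta,\quad\nabla\Theta=0 .
\]
There $I_1=-2h(\frac12\rho|\tilde u|^2+f_M-\Pi)\le2h\Pi$. By homogeneity, $\int_{\{|y|\le\ell\}}\Pi\,dx=\ell^{-2}\Pi_0$ for a constant $\Pi_0$. On the rest of $\mathcal B_j$ we have $G\le0$, so $\Pi\le C$. The two terms containing $\Pi_0$ therefore cancel in
\[
[\mathcal P]_0^t+\int_0^t\!\!\int_{\{|y|\le3j\}}I_1\le(\ell^{-2}-1)\Pi_0+(1-\ell^{-2})\Pi_0+C_jr^3=C_jr^3 .
\]

In $\mathcal B_j\cap\{|y|>3j\}$ we have $-G\ge c_jN^2\tilde\chi_j^2$. Consequently
\[
|DU+\nabla G|\le C_jd|G|^{1/2},\quad|DG|\le C_jd|G|,\quad|\nabla U|+|D\Theta|+|\nabla\Theta|\le C_jd .
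\]
Since $|S(Z)|\le C(1+|\log Z|)$, assumption \eqref{contra} gives $\rho(1+S^2)\le\frac14\mathsf e+C_j$. In this region, then,
\[
I_1\le C_jd\big(\rho|\tilde u|^2+\rho|G|+\mathsf e+1\big)\le C_jd(f+1).
\]
Outside $\mathcal B_j$ we have $I_1=-\rho u\cdot\nabla G$. Its integral is at most $C_j$, by the energy bound.

The function $I_2$ is supported in $\mathcal B_j$. By \eqref{D}, the integral of its first term is at most
\[
\mathcal D^{1/2}\|\kappa\|_3^{1/2}\|\nabla\Theta\|_3\le Cj^{-3}(\mathcal D+1).
\]
Next, $|\mathbb S:\nabla U|\le C\sigma_0^{1/2}(1+\theta)|\nabla U|$ and $|\nabla\Theta|\le C_j/r$. So for any $\eps>0$ the other three terms are bounded by
\begin{multline*}
\eps\big(\sigma_0+r^{-2}|u|^2\big)+C_{j,\eps}\big(d^2(1+\theta)^2+\theta^6\big)\\
\le\eps\big(\sigma_0+r^{-2}|u|^2+r^{-2}\theta^\beta\big)+C'_{j,\eps}\,d^2N^{4/(\beta-2)}.
\end{multline*}
Here we used Young's inequality, $d=N/r$ and $\beta>6$. By H\"older's inequality and \eqref{D}, $r^{-2}\int_{\mathcal B_j}(|u|^2+\theta^\beta)\le C_j(\mathcal D+1)$. Since $\Theta\ge(2j)^{-2}$, for large $j$ and small $\eps=\eps(j)$ we obtain
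\[
\int I_2\le\int\Theta\sigma_0+C_j\big(1+d^2r^3N^{4/(\beta-2)}\big).
\]

Note that $d^2r^3=N^{2-\varkappa}\ge1$. Inserting these bounds in \eqref{rel} and applying Gronwall's lemma on $(0,j/d)$, we find
\begin{equation}\label{upper}
\mathcal F(t)\le C_j\,d\,r^3N^{4/(\beta-2)}=C_jN^{1+\varkappa+4/(\beta-2)}r^3 .
\end{equation}

\step{4}{The contradiction.}

Let $j-1\le d\,t\le j$ and $|y|\le1$. Then $\Theta=\ell^{-2}\le1/(2j)$ and $c_jN^2\le G\le N^2$. For large $N$, the bracket in \eqref{fM} is at least
\[
\Pi(G,\Theta)-G\rho-\Pi(0,\Theta)\ge c_jN^5-N^2\rho .
\]
If $\rho\le\frac12c_jN^3$, this is at least $\frac12c_jN^5$. If $\rho>\frac12c_jN^3$, then \eqref{contra} and the lower bound on $c_v$ show that the first term of \eqref{fM} is at least $c_j'N^{3(1-\delta)}$. Hence
\[
\mathcal F(t)\ge c_j''N^{3(1-\delta)}r^3 .
\]
By \eqref{vk}, this contradicts \eqref{upper} once $N_j$ is large enough, and we impose this in Step 1. So \eqref{contra} fails for every large $j$. Since $j/d_j\to0$, the theorem follows.
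\end{proof}

\appendix
\section{Estimates for the obstacle problem}\label{app:obs}

Part (a) of the following lemma is classical \cite{BS}.

\begin{lemma}\label{lem:obs}
Let $0<\eps\le1$ and $n=n_1-F$, where $n_1,F\in L^2(\Omega)$ and $F\ge0$. Let $\varphi$ be the maximizer in \eqref{H}, and let $A=\{0<\varphi<1\}$.
\begin{enumerate}
\item[(a)] We have $\varphi\in H^2(\Omega)$, $\partial_\nu\varphi=0$ and $\eps\Delta\varphi=(\eps\varphi-n)\ind_A$. Moreover $n>0$ a.e. on $\{\varphi=1\}$ and $n\le0$ a.e. on $\{\varphi=0\}$.
\item[(b)] Suppose that $\|(n_1)_+\|_{3/2}\le K$, or that $F=0$ and $\|(n_1)_-\|_{3/2}\le K$. Then for all $z\in H^1(\Omega)$,
\[
\int z^2\big(|\nabla\varphi|^2+F\ind_{\{\varphi>0\}}\big)\,dx\le C(\eps,K)\|z\|_{H^1}^2 .
\]
\item[(c)] If $F=f^2$ with $f\in H^1(\Omega)$, then $\eps\|\nabla\varphi\|_4^2\le C(1+\|n_1\|_2+\|\nabla f\|_2)$, where $C=C(\Omega)$.
\end{enumerate}
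\end{lemma}

\begin{proof}
(a) Let $\gamma_j(y)=j((y-1)_+-y_-)$. Solve the Neumann problem
\[
\eps(\varphi_j-\Delta\varphi_j)+\gamma_j(\varphi_j)=n .
\]
Testing with $\gamma_j(\varphi_j)$ gives $\|\gamma_j(\varphi_j)\|_2\le\|n\|_2$, so $\varphi_j$ is bounded in $H^2$. A weak limit satisfies $0\le\varphi\le1$ and $\eps(\varphi-\Delta\varphi)+\gamma=n$, where $\gamma\ge0$ on $\{\varphi>0\}$ and $\gamma\le0$ on $\{\varphi<1\}$. These conditions characterize the maximizer. Since $\Delta\varphi=0$ a.e. off $A$, the assertions follow. In particular,
\begin{equation}\label{LS}
(F-(n_1)_+)\ind_{\{\varphi>0\}}\le\eps\Delta\varphi\le\eps+n_- .
\end{equation}

(b) By density we may take $z$ smooth. In the first case, multiply the left inequality in \eqref{LS} by $z^2(1+\varphi)$ and integrate by parts:
\[
\int z^2\big(\eps|\nabla\varphi|^2+F\ind_{\{\varphi>0\}}\big)\le4\eps\int|z||\nabla z||\nabla\varphi|+2K\|z\|_6^2 .
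\]
The Young and Sobolev inequalities finish the proof. In the second case, multiply the right inequality in \eqref{LS} by $z^2(1-\varphi)$ and argue in the same way.

(c) Let $X=\|f^2\ind_{\{\varphi>0\}}\|_2$ and $Y=\eps\|\nabla\varphi\|_4^2$. By the Gagliardo-Nirenberg inequality and (a),
\[
Y\le C\eps\|\varphi\|_\infty\|\varphi\|_{H^2}\le C(1+\|n_1\|_2+X).
\]
Multiply the left inequality in \eqref{LS} by $f^2$. Since $\nabla\varphi=0$ a.e. on $\{\varphi=0\}$,
\[
X^2\le\|n_1\|_2X+2\eps\int_{\{\varphi>0\}}|f||\nabla f||\nabla\varphi|\le\|n_1\|_2X+2\|\nabla f\|_2(XY)^{1/2}.
\]
If $X\ge1+\|n_1\|_2$, then $Y\le CX$, and so $X\le\|n_1\|_2+C\|\nabla f\|_2$. In either case (c) follows.
\end{proof}

\section{Prescribed boundary temperature}\label{app:dir}

Replace $\nabla\theta\cdot\nu=0$ by $\theta=\theta_B$, where $\theta_B$ is smooth and $\inf\theta_B>0$. Following \cite{CF}, we now call a triple admissible if (A1) and (A2) hold, $\theta$ has trace $\theta_B$, and (A3) holds for test functions supported in $[0,T)\times\Omega$. In the definition of a weak solution, the energy inequality is replaced by \eqref{ball} for all positive $C^1$ functions $\Theta$ with boundary values $\theta_B$.

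\begin{proposition}
Suppose that $S$ is bounded below. Then Theorem \ref{thm:main} holds for these admissible triples, with constants depending also on $\inf\theta_B$. In particular, under the hypotheses of Corollary \ref{cor}, its conclusions hold on every bounded time interval for every weak solution in the sense of \cite{CF}.
\end{proposition}

\begin{proof}
We use only levels $k<\inf\theta_B$. For these, the function $w$ of Section \ref{sec:lei} has negative trace.

In \eqref{H}, maximize over $H^1_0(\Omega)$. Lemma \ref{lem:obs}(a) then holds with $\varphi\in H^2\cap H^1_0$ and $\partial_\nu\varphi\le0$. Hence
\[
\int\phi\,\Delta\varphi\le-\int\nabla\phi\cdot\nabla\varphi
\]
for every $\phi\in W^{1,3/2}$ with nonnegative trace. This is all that is needed for Lemma \ref{lem:obs}(c) and for the first case of Lemma \ref{lem:obs}(b). That case is the only one used when $S$ is bounded below. Taking $\phi=-w$ shows that the first equality in \eqref{diff} becomes ``$\le$''.

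In the definition of $J$, extend functions by zero and let $X$ point strictly outward. Then $J\varphi_\lambda$ has compact support in $\Omega$ and is an allowed test function. We have $J1\le1$, and $J$ retains its other properties, with $W^{1,r}_0$ in place of $W^{1,r}$. Thus \eqref{lei} holds for $k<\inf\theta_B$.

Step 1 of Section \ref{sec:dg} is no longer needed. Take $k_0\le\theta_*$ with $k_0<\inf\theta_B$. Then $E_{k_0}\le C\int(1+\rho)\le C$, because $S$ is bounded below. Moreover $(v-\ell)_+\in H^1_0$, so the Sobolev inequality applies directly. Steps 2--4 are unchanged.
\end{proof}

\end{document}
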